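\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}[theorem]{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Distance one preservers on finite-dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real normed space, $2\le\dim X<\infty$. We solve Aleksandrov's conservative distance problem for continuous maps: all continuous maps on $X$ that preserve distance one are affine isometries if and only if $X$ is not of the form $Z\oplus_\infty\R$. On the exceptional spaces all such maps are determined. If $\dim X=2$, the same criterion holds without continuity, which answers a question of Geh\'er. In every dimension $n\ge4$ it fails without continuity, even for a strictly convex real-analytic norm.
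\end{abstract}

\section{Introduction and statement of the main results}

A classical theme in geometry is the recovery of a metric from a small part of it. Beckman and Quarles \cite{BQ} proved in 1953 that a map of the Euclidean space $\R^n$, $n\ge2$, into itself is an isometry as soon as it preserves distance one. The question of when this remains true in other spaces, and in particular in finite-dimensional normed spaces, goes back to Aleksandrov \cite{Al} and is known as the conservative distance problem. For its history see \cite{Geh,MR,Ra}.

All spaces in this paper are real. We denote by $B(x,r)$ the closed ball with centre $x$ and radius $r$, and by $S_X$ the unit sphere of a normed space $X$. Two points are called neighbours, $x\sim y$, if $\|x-y\|=1$, and $x^\sim=x+S_X$ is the set of all neighbours of $x$. A map $\phi:X\to Y$ is a distance one preserver, or simply a \emph{preserver}, if
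\begin{equation}\label{pres}
x\sim y\ \Longrightarrow\ \phi(x)\sim\phi(y),\qquad x,y\in X.
\end{equation}

The strongest result that assumes nothing but (\ref{pres}) is due to Geh\'er \cite{Geh}. If the unit circle of a normed plane contains no segment of length greater than one, then every preserver of this plane is an affine isometry. He left the remaining planes as an open problem. We are not aware of any such result for a non-Euclidean norm in dimension three or more, even for continuous maps.

The known theorems in higher dimensions have hypotheses that keep the images of distant points apart. Benz and Berens \cite{BB} assume that the target is strictly convex and that some integer distance $m\ge2$ is preserved too. Rassias and \v Semrl \cite{RS} assume that $\phi$ is surjective and that (\ref{pres}) holds in both directions, and conclude that $\phi$ changes every distance by less than one. Balister, Bollob\'as, Gunderson, Leader and Walters \cite{BBGLW} determined the bijections of a finite-dimensional normed space that preserve the integer part of every distance. Wang, Tang and Luo \cite{WTL} have recently proved rigidity theorems for such step-isometries without bijectivity. Condition (\ref{pres}) alone is much weaker, since it does not even force the range to be unbounded.

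Mori and \v Semrl \cite{MS} showed, for the relation of coexistency on effect algebras, that in finite dimensions continuity can take the place of bijectivity. We will do the same for the relation $\sim$. There is one obstruction, familiar from \cite{BBGLW}. We write $\oplus_\infty$ for a direct sum with the maximum norm, and say that a space \emph{splits off a line} if it is linearly isometric to $Z\oplus_\infty\R$ for some normed space $Z$, possibly $Z=\{0\}$. By induction on the dimension, every finite-dimensional normed space can be written as
\begin{equation}\label{dec}
X=X_0\oplus_\infty\ell_\infty^k,
\end{equation}
where $k\ge0$ and $X_0$, which may be zero, does not split off a line. Let $\mathcal G$ be the set of all continuous nondecreasing functions $g:\R\to\R$ with $g(0)=0$ and $g(t+1)=g(t)+1$, $t\in\R$.

\begin{proposition}\label{ex}
For any $g_1,\dots,g_k\in\mathcal G$ the map
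$$
(x_0,t_1,\dots,t_k)\mapsto(x_0,g_1(t_1),\dots,g_k(t_k))
$$
is a continuous preserver of $X_0\oplus_\infty\ell_\infty^k$.
\end{proposition}

Our main theorem says that up to isometries there are no other examples.

\begin{theorem}\label{main}
Let $X$ be a normed space, $2\le\dim X<\infty$, written as in (\ref{dec}), and let $Y$ be a normed space with $\dim Y\le\dim X$. Suppose that $\phi:X\to Y$ is continuous and satisfies (\ref{pres}). Then there are a bijective linear isometry $T:X\to Y$ and functions $g_1,\dots,g_k\in\mathcal G$ such that
$$
\phi(x_0,t_1,\dots,t_k)=\phi(0)+T(x_0,g_1(t_1),\dots,g_k(t_k))
$$
for all $x_0\in X_0$ and $t_1,\dots,t_k\in\R$.
\end{theorem}

Together with Proposition \ref{ex} this gives the following criterion.

\begin{corollary}\label{cor}
Let $2\le\dim X<\infty$. Every continuous preserver $\phi:X\to X$ is an affine isometry if and only if $X$ does not split off a line.
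\end{corollary}

Geometrically, the condition means that the unit ball is not a cylinder. It holds for all strictly convex spaces, for all smooth spaces, and for $\ell_1^n$ with $n\ge3$.

None of the restrictions on the dimensions in Theorem \ref{main} can be dropped. On $\R$ there is the non-monotone preserver $t\mapsto t+\sin2\pi t$. For every continuous $h:X\to[0,1]$ the map $x\mapsto(x,h(x))$ is a preserver from $X$ to $X\oplus_\infty\R$. By a theorem of Schoenberg \cite{Sch} there is a map $\phi:\ell_2\to\ell_2$ with $\|\phi(x)-\phi(y)\|=\|x-y\|^{1/2}$.

It remains to examine the assumption of continuity. In the plane it can be removed from Corollary \ref{cor}. This settles the problem left open in \cite{Geh} and completes the solution of Aleksandrov's problem in dimension two.

\begin{theorem}\label{plane}
Let $\dim X=2$. Every preserver $\phi:X\to X$ is an affine isometry if and only if the unit ball of $X$ is not a parallelogram.
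\end{theorem}

One might now expect that the Beckman--Quarles theorem holds at least in every strictly convex space of finite dimension $n\ge2$. This is false. Let us call a norm on $\R^n$ \emph{regular} if it is real-analytic on $\R^n\setminus\{0\}$ and its Hessian at each $x\ne0$ is positive definite on $x^\perp$. Such a norm is smooth and strictly convex.

\begin{theorem}\label{counter}
For every $n\ge4$ there are a regular norm on $\R^n$ and a preserver of the resulting space $X_n$ into itself that takes only $2n$ values. The norms can be chosen so that the Banach--Mazur distance from $X_n$ to $\ell_2^n$ tends to $1$ as $n\to\infty$.
\end{theorem}

These preservers are constructed with the axiom of choice. We do not know whether a three-dimensional strictly convex space can have a discontinuous preserver, and for $n\ge3$ we do not characterize the spaces on which all preservers are isometries.

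Let us explain where the ideas come from. In \cite{MS} the invariance of domain theorem is applied to the sets of all elements related to a given one, and then to a compact manifold, on which the map is thereby forced to be surjective. Our starting point is the same, with the spheres $x^\sim$ playing both roles. Since (\ref{pres}) gives no injectivity, we use Borsuk's theorem on odd maps in place of invariance of domain. Surjectivity on spheres then shows that a rescaled limit of $\phi$ is an isometry. The last two steps of the proof of Theorem \ref{main} use norming functionals at smooth points, much as is done for step-isometries in \cite[Section 2]{WTL}.

The proof of Theorem \ref{plane} begins with the Moser spindle, as does the proof in \cite{Geh}. What makes long segments tractable is that we compose preservers and study the pairs of points that none of them identifies.

Theorem \ref{counter} rests on the work of Alon, Buci\'c and Sauermann \cite{ABS} and of Alon, Buci\'c and Davies \cite{ABD}, by which the unit distance graph of a typical norm on $\R^n$ can be coloured with $2n$ colours. We add two observations. The acute sets of \cite{GH} allow the colours to be realized as an equilateral set in the same space, and the genericity argument can be carried out among analytic norms.

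Section 2 contains the lemmas and the proofs of Proposition \ref{ex} and Theorem \ref{counter}. Theorems \ref{main} and \ref{plane} are proved in Section 3.

\section{Preliminary results}

From now on all spaces are finite-dimensional.

\begin{proof}[Proof of Proposition \ref{ex}]
If $g\in\mathcal G$ and $|s-t|\le1$, then $|g(s)-g(t)|\le1$, with equality when $|s-t|=1$. The assertion follows from the definition of the maximum norm.
\end{proof}

The first lemma is well known.

\begin{lemma}\label{chain}
Let $\dim X\ge2$ and let $m\ge2$ be an integer. Then $\|x-y\|\le m$ if and only if there is a chain $x=x_0\sim x_1\sim\dots\sim x_m=y$. In particular, every preserver defined on $X$ satisfies
\begin{equation}\label{coarse}
\|\phi(x)-\phi(y)\|\le\|x-y\|+2,\qquad x,y\in X.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\|x-y\|\le m$. On the connected set $x^\sim$ the distance to $y$ takes the values $|r-1|\le m-1$ and $r+1\ge1$. If $m=2$, it therefore takes the value $1$. If $m>2$, we move to a neighbour of $x$ at distance $|r-1|$ from $y$ and use induction. The converse is the triangle inequality. Since preservers map chains to chains, (\ref{coarse}) follows.
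\end{proof}

The next proof is a volume count of a kind familiar from the theory of Lipschitz quotient maps.

\begin{lemma}\label{submetry}
Let $\dim X=\dim Y=n$, and let $T:X\to Y$ satisfy $T(0)=0$ and $T(B(x,r))=B(T(x),r)$ for all $x\in X$ and $r>0$. Then $T$ is a bijective linear isometry.
\end{lemma}

\begin{proof}
Normalize Lebesgue measure on $X$ and on $Y$ so that the unit balls have measure one. By Vitali's covering theorem, an open set $U\subset X$ is the union of a null set and countably many disjoint closed balls. The map $T$ is $1$-Lipschitz, so it takes null sets to null sets, and it takes each ball onto a ball of the same measure. Hence the measure of $T(U)$ is at most that of $U$.

Assume that $T(a)=T(b)$ with $a\ne b$. Choose $0<r<\|a-b\|/2$ and $R>\|a-b\|+r$, and put $U=\{x:\|x-a\|<R\}\setminus B(b,r)$. We have $B(a,r)\subset U$ and $T(B(a,r))=T(B(b,r))$. Thus $T(U)$ is the whole open ball of radius $R$ about $T(a)$, and $R^n\le R^n-r^n$, a contradiction.

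So $T$ is bijective, and $\|x-y\|\le r$ is equivalent to $\|T(x)-T(y)\|\le r$. Linearity follows from the Mazur--Ulam theorem.
\end{proof}

A functional $\psi\in X^*$ norms $x$ if $\|\psi\|=1$ and $\psi(x)=\|x\|$. A unit vector is smooth if exactly one functional norms it. We denote by $\Psi(X)$ the set of all functionals that norm some smooth unit vector. The norm is differentiable almost everywhere, so smooth vectors are dense in $S_X$, and therefore
\begin{equation}\label{norming}
\|x\|=\sup\{|\psi(x)|:\psi\in\Psi(X)\},\qquad x\in X.
\end{equation}

\begin{lemma}\label{span}
If $X$ does not split off a line, then every $\psi\in\Psi(X)$ belongs to the linear span of $\Psi(X)\setminus\{\psi,-\psi\}$.
\end{lemma}

\begin{proof}
Otherwise there is $e\in X$ with $\psi(e)=1$ on which all members of $\Psi(X)\setminus\{\psi,-\psi\}$ vanish. Then (\ref{norming}) gives $\|z+te\|=\max\{\|z\|,|t|\}$ for all $z\in\ker\psi$ and $t\in\R$.
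\end{proof}

The following three lemmas are needed only for Theorem \ref{counter}. We write $|x|$ for the Euclidean norm, and we give the set of norms on $\R^n$ the topology of uniform convergence on the Euclidean unit sphere. A norm on $\R^n$ is called \emph{sparse} if for each $k\ge1$ every $k$-dimensional $\Q$-linear subspace of $\R^n$ contains at most $nk$ pairs $\pm u$ of unit vectors. Typical norms are sparse \cite{ABS}. We need an analytic version of this fact.

\begin{lemma}\label{sparse}
The norms that are both regular and sparse are dense in the set of all norms on $\R^n$.
\end{lemma}

\begin{proof}
Every norm can be approximated by a norm $\max_j|\psi_j(x)|$ with finitely many functionals $\psi_j$, and hence by a regular norm
$$
N_0(x)=\Big(\sum_j\psi_j(x)^{2p}\Big)^{1/(2p)}+\varepsilon|x|,
$$
where $p$ is a large integer. Let $\mathcal A$ be the Banach space of real power series $h(x)=\sum c_\alpha x^\alpha$ having only terms of even degree, with the norm $\sum|c_\alpha|2^{|\alpha|}<\infty$. Put
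$$
N_h(x)=N_0(x)+|x|\,h(x/|x|).
$$
On the Euclidean unit sphere the derivatives of $h$ of order at most two are bounded by a constant multiple of its norm. So $N_h$ is a regular norm close to $N_0$ for all $h$ in a small open ball $\mathcal U\subset\mathcal A$ about $0$.

Fix $k\ge1$, put $m=nk+1$, and fix $a_1,\dots,a_m\in\Q^k$. Let $\Omega$ be the open set of real $n\times k$ matrices $R$ for which $Ra_1,\dots,Ra_m$ are pairwise linearly independent. Given $R\in\Omega$, we can take products of squares of linear forms to get $q_1,\dots,q_m\in\mathcal A$ such that the matrix
$$
\big[q_j(Ra_i/|Ra_i|)\big]_{i,j=1}^m
$$
is diagonal and invertible. Hence $\Omega$ is a countable union of compact sets $K$, for each of which one choice of $q_1,\dots,q_m$ makes this matrix invertible on a neighbourhood of $K$.

For such a $K$ the set
$$
\mathcal F=\{h\in\mathcal U:\ N_h(Ra_1)=\dots=N_h(Ra_m)=1\text{ for some }R\in K\}
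$$
is closed in $\mathcal U$. For fixed $h$, the conditions $N_{h+\sum t_jq_j}(Ra_i)=1$, $1\le i\le m$, form a linear system for $t\in\R^m$. Its unique solution $t=\tau(R)$ depends smoothly on $R$ near $K$. Since $nk<m$, the set $\tau(K)$ has measure zero. Thus $h+\sum t_jq_j\notin\mathcal F$ for some arbitrarily small $t$, and $\mathcal F$ is nowhere dense.

There are countably many choices of $k$, $a_1,\dots,a_m$ and $K$. By Baire's theorem some $h\in\mathcal U$ belongs to none of the sets $\mathcal F$. Then $N_h$ is sparse, since a basis of an offending $\Q$-subspace could be used as the columns of $R$.
\end{proof}

The next two lemmas are essentially due to Alon, Buci\'c and Davies \cite{ABD}. We include short versions of their proofs in the form that we need.

\begin{lemma}\label{char}
For every sparse norm on $\R^n$ there is an additive map $\chi:\R^n\to\R/\Z$ such that $\dist(\chi(u),0)\ge1/(2n)$ for every unit vector $u$.
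\end{lemma}

\begin{proof}
The additive maps form a closed subset of the compact space $(\R/\Z)^{\R^n}$. It is therefore enough to obtain the bound $1/(2n)-\varepsilon$, for a given $\varepsilon>0$, on a finite set of unit vectors containing no opposite pair.

By Edmonds' theorem \cite{Ed}, a finite set of vectors is a union of $n$ linearly independent sets provided that each subset of rank $r$ has at most $nr$ elements. We apply this over $\Q$, identify the $\Q$-span of our vectors with $\Q^k$, and extend each of the $n$ sets to a basis. We get a list $a_1,\dots,a_m\in\Q^k$, $m=nk$, which is made up of $n$ bases and contains the given vectors. It suffices to find $y\in\R^k$ with
\begin{equation}\label{far}
\dist(a_i^{\sf T}y,\Z)\ge\frac1{2n}-\varepsilon,\qquad i=1,\dots,m,
\end{equation}
because $a\mapsto a^{\sf T}y$ extends to a $\Q$-linear map $\R^n\to\R$.

For $t\in\R^m$ put
$$
M(t)=\sum_ie^{t_i}a_ia_i^{\sf T},\qquad F(t)=\log\det M(t)-\frac1n\sum_it_i.
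$$
If $J$ indexes one of the $n$ bases, then $\log\det M(t)\ge\sum_{i\in J}t_i-C$ with a constant $C$. Averaging over the bases shows that $F$ is bounded below. At a point $t$ where $F(t)+2\varepsilon\sqrt{1+|t|^2}$ is minimal we have $|\partial F/\partial t_i|\le2\varepsilon$, and so
$$
\lambda_i:=e^{t_i}a_i^{\sf T}M(t)^{-1}a_i\ge\frac1n-2\varepsilon.
$$
Let $R$ be the matrix with rows $a_i^{\sf T}$, and let $D$ be the diagonal matrix with entries $e^{t_i}$. Then $P=RM(t)^{-1}R^{\sf T}D$ is the orthogonal projection onto the range of $R$ for the inner product $\langle z,z'\rangle_D=z^{\sf T}Dz'$. Its diagonal entries are the $\lambda_i$.

Put $Q=I-P$. The kernel of $Q$ is a rational subspace, so $Q(\Z^m)$ is discrete, and $\|Qz\|_D$ attains its minimum over $(\Z+\frac12)^m$ at some $z$. Comparing $z$ with $z\pm\delta_i$, where $\delta_i$ is the $i$th coordinate vector, we get $2|\langle Qz,\delta_i\rangle_D|\le\langle Q\delta_i,\delta_i\rangle_D$. This says that $|(Qz)_i|\le(1-\lambda_i)/2$. Hence the $i$th coordinate of $Pz=z-Qz$ is at distance at least $\lambda_i/2$ from $\Z$. Writing $Pz=Ry$ we obtain (\ref{far}).
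\end{proof}

A subset of the Euclidean space is acute if any three of its points form an acute triangle.

\begin{lemma}\label{stable}
Let $\{p_1,\dots,p_{2n}\}\subset\R^n$ be an acute set with $0<\alpha<|p_i-p_j|<\beta$ for $i\ne j$. Then there is a norm $N_*$ with $|x|/\beta\le N_*(x)\le|x|/\alpha$ such that every norm sufficiently close to $N_*$ admits $2n$ points at mutual distance one.
\end{lemma}

\begin{proof}
We may assume that $p_{2n}=0$. For $i<j$ put $\psi_{ij}(x)=\langle x,p_i-p_j\rangle/|p_i-p_j|^2$. Acuteness gives $\psi_{ij}(p_j)<\psi_{ij}(p_l)<\psi_{ij}(p_i)$ for $l\ne i,j$. Thus
\begin{equation}\label{acute}
|\psi_{ij}|<1/\alpha,\qquad\psi_{ij}(p_i-p_j)=1,\qquad|\psi_{ij}(p_k-p_l)|<1\ \text{ if }\{k,l\}\ne\{i,j\}.
\end{equation}
Let $V$ be the space of all tuples $x=(x_1,\dots,x_{2n})$ of vectors in $\R^n$ with $x_{2n}=0$. The linear map $Lx=(\psi_{ij}(x_i-x_j))_{i<j}$ acts between spaces of the same dimension $n(2n-1)$, and its determinant is a polynomial in the functionals $\psi_{ij}$.

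This polynomial is not zero. Indeed, the complete graph on $\Z/2n\Z$ is the edge-disjoint union of the $n$ Hamiltonian paths $s,s+1,s-1,s+2,\dots,s+n$, where $1\le s\le n$. If we put the $s$th coordinate functional on all edges of the $s$th path, then $L$ is injective. So, after perturbing the $\psi_{ij}$ slightly and rescaling them, we may assume that (\ref{acute}) holds and $L$ is invertible.

Let $N_*(x)$ be the maximum of $|x|/\beta$ and all $|\psi_{ij}(x)|$. For a norm $N$ and $x\in V$ put $F_N(x)=(N(x_i-x_j))_{i<j}$. By (\ref{acute}) we have $F_{N_*}=L$ on a closed ball in $V$ centred at $p=(p_1,\dots,p_{2n})$. If $N$ is close to $N_*$, the map $x\mapsto p+L^{-1}(Lx-F_N(x))$ takes this ball into itself. By Brouwer's theorem it has a fixed point $x$, and $F_N(x)=Lp=(1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Gerencs\'er and Harangi \cite{GH} proved that $\R^n$ contains an acute set with $2^{n-1}+1$ points. For $n\ge4$ this number is at least $2n$. By Lemmas \ref{sparse} and \ref{stable} there is a regular sparse norm, as close to $N_*$ as we wish, with points $y_1,\dots,y_{2n}$ at mutual distance one. Take $\chi$ from Lemma \ref{char} and define
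$$
\phi(x)=y_j\quad\text{if}\quad\chi(x)\in\Big[\frac{j-1}{2n},\frac j{2n}\Big)+\Z.
$$
If $x\sim x'$, then $\chi(x)$ and $\chi(x')$ are at least $1/(2n)$ apart and so lie in different arcs. Hence $\phi(x)\sim\phi(x')$.

For the last assertion choose $2n$ vectors whose coordinates are independent random signs divided by $\sqrt n$. By Hoeffding's inequality, the probability that some two of them have an inner product of modulus greater than $n^{-1/4}$ is at most $4n^2e^{-\sqrt n/2}$. So for large $n$ there are $2n$ points all of whose distances are $\sqrt2+o(1)$. Such a set is acute, and Lemma \ref{stable} applies to it with $\beta/\alpha=1+o(1)$.
\end{proof}

For the last lemma let $X$ be a normed plane whose unit ball $B$ is not a parallelogram. Given a unit vector $e$, choose a functional $\eta$ of norm one with $\eta(e)=0$. For $|c|\le1$ we call $B\cap\{\eta=c\}$ the chord at height $c$, and we denote its length in the norm of $X$ by $w(c)$. We put $\ell(e)=w(1)$ and say that $e$ is \emph{long} if $\ell(e)>1$. Thus $e$ is long exactly when $S_X$ contains a segment of length greater than one parallel to $e$. As $S_X$ has finite length, there are only finitely many long vectors. Finally, let
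$$
A(e)=0^\sim\cap e^\sim.
$$
This set is invariant under $a\mapsto e-a$. When we speak of its two sides, we mean the sides of the line $\R e$.

\begin{lemma}\label{geom}
With this notation the following hold.
\begin{itemize}
\item[(a)] The function $w$ is even, concave and continuous, with $w(0)=2$, $w(1/2)>1$ and $w(1)<2$. In particular, $w(c)>\ell(e)$ for $|c|<1$.
\item[(b)] If $e$ is not long, then $A(e)$ consists of two points $a$ and $e-a$, one on each side. If $e$ is long, then $A(e)$ consists of two segments of length $\ell(e)-1$, lying in the chords at heights $1$ and $-1$.
\item[(c)] Points on opposite sides of $A(e)$ are at distance greater than one, and $X$ contains no four points at mutual distance one.
\item[(d)] If $e$ is long, then $A(e)$ contains at most one long vector.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first four properties hold because $B$ is compact, convex and symmetric. If $w(1)=2$, then $w\equiv2$ and $B$ is the convex hull of the chords at heights $\pm1$. If $w(1/2)\le1$, then concavity forces $w(c)=2(1-|c|)$, and $B$ is the convex hull of $\pm e$ and the two points at heights $\pm1$. In both cases $B$ would be a parallelogram.

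(b) For $|c|<1$ only the endpoints of the chord at height $c$ belong to $S_X$. So $A(e)$ has a point at such a height if and only if $w(c)=1$, and then it has exactly one. The chords at heights $\pm1$ lie entirely in $S_X$. The assertion now follows from (a).

(c) By (a) and the proof of (b), we have $|\eta(a)|>1/2$ for $a\in A(e)$. This gives the first claim. Points on the same side of $A(e)$ are at distance less than one, since $\ell(e)<2$. Hence no two points of $A(e)$ are neighbours, whatever the unit vector $e$.

(d) Let $g\in A(e)$ be long. Then $e\in A(g)$, so by (b) the segment $[e-g,e]$ is part of a segment of $S_X$ of length greater than one. Also by (b) we have $|\eta(g)|=1$, whence $\|e-tg\|>1$ for $t>1$. The longer segment must therefore extend beyond $e$, and $e$ is one of its interior points. If $g'\ne g$ is another long vector in $A(e)$, the same applies to $g'$, and the two segments are parallel. Thus $g'=-g$ and $[e-g,e+g]\subset S_X$, contrary to $\ell(g)<2$.
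\end{proof}

\section{Proofs of the main results}

Both proofs are arranged in steps. We start with Theorem \ref{main}. Let $\phi:X\to Y$ be a continuous preserver, where $n=\dim X\ge2$ and $\dim Y\le n$. After a translation we have $\phi(0)=0$.

\begin{step}\label{onto}
We have $\dim Y=n$, and $\phi(x^\sim)=\phi(x)^\sim$ for every $x\in X$.
\end{step}

\begin{proof}
For $0\le t\le1/2$ and $u\in S_X$ put
$$
f_t(u)=\phi(x+(1-t)u)-\phi(x-tu).
$$
The two arguments of $\phi$ are neighbours, so $(f_t)$ is a homotopy of continuous maps from $S_X$ to $S_Y$. The map $f_{1/2}$ is odd. By the Borsuk--Ulam theorem $\dim Y\ge n$, so both spheres have dimension $n-1$. By Borsuk's theorem an odd map between such spheres has odd degree. Hence $f_0$ has nonzero degree and is surjective. Since $f_0(u)=\phi(x+u)-\phi(x)$, this is our claim.
\end{proof}

\begin{step}\label{balls}
For every $x\in X$ and every integer $m\ge2$ we have
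$$
\phi(B(x,m))=B(\phi(x),m).
$$
\end{step}

\begin{proof}
A chain of $m$ steps starting at $x$ is mapped to such a chain starting at $\phi(x)$. By Step \ref{onto}, every chain starting at $\phi(x)$ can be lifted, one step at a time, to a chain starting at $x$. It remains to apply Lemma \ref{chain} in $X$ and in $Y$.
\end{proof}

For a positive integer $m$ put $\phi_m(x)=\phi(mx)/m$.

\begin{step}\label{limit}
There are integers $2\le m_1<m_2<\cdots$ and a bijective linear isometry $T:X\to Y$ such that $\phi_{m_j}\to T$ uniformly on bounded sets.
\end{step}

\begin{proof}
We have $\phi_m(0)=0$ and, by (\ref{coarse}),
$$
\|\phi_m(x)-\phi_m(y)\|\le\|x-y\|+2/m.
$$
A diagonal argument gives a subsequence $(\phi_{m_j})$ that converges on a countable dense set. The limit extends to a $1$-Lipschitz map $T:X\to Y$. Using finite nets and the same inequality, we see that $\phi_{m_j}\to T$ uniformly on bounded sets. In particular, $T(0)=0$.

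Let $\|y-T(x)\|<r$. For large $j$ we have $\lfloor m_jr\rfloor\ge2$ and $\|m_jy-\phi(m_jx)\|\le\lfloor m_jr\rfloor$. By Step \ref{balls} there are $z_j\in B(x,r)$ with $\phi_{m_j}(z_j)=y$, and then $T(z_j)\to y$. As $T(B(x,r))$ is compact and contained in $B(T(x),r)$, these two sets are equal. Lemma \ref{submetry} completes the proof.
\end{proof}

Replacing $\phi$ by $T^{-1}\circ\phi$, we assume for the rest of this proof that $Y=X$ and that $T$ is the identity.

\begin{step}\label{func}
For every $\psi\in\Psi(X)$ there is $g_\psi\in\mathcal G$ such that
$$
\psi(\phi(x))=g_\psi(\psi(x)),\qquad x\in X.
$$
\end{step}

\begin{proof}
We claim that for all $x,y\in X$ and every integer $q$,
\begin{equation}\label{half}
\psi(x-y)\le q\ \Longrightarrow\ \psi(\phi(x)-\phi(y))\le q.
\end{equation}
By continuity it is enough to treat the case $\psi(x-y)<q$. Let $v$ be a smooth unit vector normed by $\psi$. By Step \ref{balls} we can choose $z_j\in B(x,m_j)$ with
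$$
\phi(z_j)=\phi(x)+m_jv.
$$
The sequence $(z_j/m_j)$ is bounded and $\phi_{m_j}(z_j/m_j)\to v$. So Step \ref{limit} gives $z_j/m_j\to v$.

Let $\psi_j$ be a functional that norms $z_j-y$. Since $(z_j-y)/m_j\to v$, every accumulation point of $(\psi_j)$ norms $v$. Thus $\psi_j\to\psi$, and for large $j$
$$
\|z_j-y\|=\psi_j(z_j-x)+\psi_j(x-y)\le m_j+q.
$$
Once $m_j+q\ge2$, Step \ref{balls} yields
$$
m_j+\psi(\phi(x)-\phi(y))=\psi(\phi(z_j)-\phi(y))\le\|\phi(z_j)-\phi(y)\|\le m_j+q.
$$
This proves (\ref{half}).

Applying (\ref{half}) also to $y,x$ and $-q$, we see that $\psi(x-y)=q$ implies $\psi(\phi(x)-\phi(y))=q$. Put $g_\psi(t)=\psi(\phi(tv))$. The case $q=0$ shows that $\psi\circ\phi=g_\psi\circ\psi$ and that $g_\psi$ is nondecreasing. The case $q=1$ gives $g_\psi(t+1)=g_\psi(t)+1$.
\end{proof}

\begin{step}\label{ident}
If $\psi\in\Psi(X)$ lies in the span of $\Psi(X)\setminus\{\psi,-\psi\}$, then $g_\psi(t)=t$ for all $t\in\R$.
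\end{step}

\begin{proof}
Write $\psi=\sum_{i=1}^rc_i\psi_i$ with nonzero $c_i$ and linearly independent $\psi_i\in\Psi(X)\setminus\{\psi,-\psi\}$. All these functionals have norm one, so $r\ge2$. The values $t_i=\psi_i(x)$ can be prescribed freely, and Step \ref{func} gives
$$
g_\psi\Big(\sum_{i=1}^rc_it_i\Big)=\sum_{i=1}^rc_ig_{\psi_i}(t_i),\qquad t_1,\dots,t_r\in\R.
$$
We use this with only $t_1$ nonzero, with only $t_2$ nonzero, and with only $t_1$ and $t_2$ nonzero. The result is $g_\psi(c_1t_1+c_2t_2)=g_\psi(c_1t_1)+g_\psi(c_2t_2)$. So $g_\psi$ is additive. It is also continuous, and $g_\psi(1)=1$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. In the decomposition (\ref{dec}), the standard basis vectors of $\ell_\infty^k$ and the smooth unit vectors of $X_0$ are smooth in $X$. Hence $\Psi(X)$ contains the $k$ coordinate functionals, and it contains the members of $\Psi(X_0)$ extended by zero. Write
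$$
\phi(x_0,t_1,\dots,t_k)=(y_0,s_1,\dots,s_k).
$$
By Step \ref{func} we have $s_i=g_i(t_i)$ with fixed functions $g_i\in\mathcal G$. By Lemma \ref{span} and Step \ref{ident} we have $\psi(y_0)=\psi(x_0)$ for all $\psi\in\Psi(X_0)$, and so $y_0=x_0$ by (\ref{norming}). Theorem \ref{main} is proved.

\medskip

We turn to Theorem \ref{plane}. If the unit ball is a parallelogram, then $X$ is isometric to $\ell_\infty^2$, and Proposition \ref{ex} provides preservers that are not isometries. So let $X$ be a plane whose unit ball is not a parallelogram. If there is no long vector, the theorem of Geh\'er quoted in the introduction applies. We therefore assume that a long vector exists. In what follows, preservers map $X$ to $X$ and need not be continuous.

Two points $x,y\in X$ will be called \emph{separated} if no preserver maps them to the same point. A composition of preservers is a preserver. Hence every preserver, and in particular every translation, maps separated pairs to separated pairs.

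\begin{step}\label{spindle}
If $e\in S_X$ and $a,a'$ lie on opposite sides of $A(e)$, then $a$ and $a'$ are separated.
\end{step}

\begin{proof}
Let $K$ be the set of all triples $(f,b,b')$ with $f\in S_X$, $b,b'\in A(f)$ and $\det(f,b)>0>\det(f,b')$. These determinants never vanish on $A(f)$, so $K$ is compact. By Lemma \ref{geom}(b), the projection of $K$ onto $S_X$ has nonempty connected fibres. Therefore $K$ is connected.

We may assume that $(e,a,a')\in K$. Then $(-e,-a,-a')\in K$ as well. At these two triples the function $\|(a-a')-(b-b')\|$ takes the values $0$ and $2\|a-a'\|>2$. So it equals $1$ at some $(f,b,b')\in K$.

Put $x=a'-b'$ and $z=x+b$. Then $z\sim a$, and both $z$ and $a'$ are common neighbours of $x$ and $x+f$. A preserver that identifies $a$ with $a'$ would map $x,x+f,z,a'$ to four points at mutual distance one. This is excluded by Lemma \ref{geom}(c).
\end{proof}

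We say that a unit vector $e$ is \emph{active} if $A(e)$ contains three pairwise separated points. Active vectors are long, by Lemma \ref{geom}(b). If $y-x$ is active and $\phi$ is a preserver, then $\phi(y)-\phi(x)$ is active too.

\begin{step}\label{active}
There is an active vector.
\end{step}

\begin{proof}
Suppose that there is none. Call two points twins if they are common neighbours of some pair $x\sim y$ and lie on the same side of the line through $x$ and $y$. They are allowed to coincide. Let $p,q$ be twins, and let $r$ be a common neighbour of $x$ and $y$ on the other side. By Step \ref{spindle}, $r$ is separated from $p$ and from $q$. Since $y-x$ is not active, $p$ and $q$ are not separated. Thus any two twins can be identified by a preserver.

Moreover, each preserver $\phi$ maps twins to twins. Indeed, $\phi(p),\phi(q),\phi(r)$ are common neighbours of $\phi(x)$ and $\phi(y)$. The point $\phi(r)$ is separated from the other two, so it lies on the side opposite to both of them.

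Now let $e$ be long, and choose a positive integer $m$ with $1/m\le\ell(e)-1$. By Lemma \ref{geom}(b), the points $(i-1)e/m$ and $ie/m$ are twins for $i=1,\dots,m$. We identify the first pair by a preserver, then the image of the second pair by another preserver, and so on. The composition of these $m$ maps is a preserver that identifies the neighbours $0$ and $e$, which is absurd.
\end{proof}

Let us now fix a preserver $\phi$.

\begin{step}\label{const}
If $e$ is active, then $d(x)=\phi(x+e)-\phi(x)$ does not depend on $x$.
\end{step}

\begin{proof}
Take $u\in A(e)$ and put $b=\phi(x+u)-\phi(x+e)\in S_X$. The points $x$ and $x+u+e$ are common neighbours of $x+e$ and $x+u$ lying on opposite sides. By Step \ref{spindle} their images are distinct. Subtracting $\phi(x+e)$ from these images, we find that $-d(x)$ and $b+d(x+u)$ are distinct elements of $A(b)$.

If $b$ is not long, their sum is $b$ by Lemma \ref{geom}(b), and so $d(x+u)=d(x)$. If $b$ is long, then $-d(x)$ and $b-(b+d(x+u))=-d(x+u)$ are long vectors in $A(b)$, and the same equality follows from Lemma \ref{geom}(d).

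Since $e-u\in A(e)$ too, we get $d(x+e)=d(x+u)=d(x)$. Hence $\phi(x+me)=\phi(x)+md(x)$ for all integers $m$. By (\ref{coarse}) the difference $\phi(x+me)-\phi(y+me)$ stays bounded as $m\to\infty$, so $d(x)=d(y)$.
\end{proof}

\begin{step}\label{normal}
After composing $\phi$ with a linear isometry, we have
$$
\phi(x+e)=\phi(x)+e,\qquad x\in X,
$$
for some long vector $e$.
\end{step}

\begin{proof}
Let $\mathcal E$ be the finite nonempty set of active vectors, and let $\sigma(e)\in\mathcal E$ be the constant from Step \ref{const}. If $\sigma(e)=\pm e$ for some $e\in\mathcal E$, we replace $\phi$ by $\pm\phi$.

Otherwise $\mathcal E$ contains a basis $e_1,e_2$. Let $T$ be the linear map with $Te_i=\sigma(e_i)$. The map $\phi-T$ has periods $e_1$ and $e_2$, so it is bounded by (\ref{coarse}). It follows that $T=\sigma$ on $\mathcal E$ and, by (\ref{coarse}) again, that $\|T\|\le1$. If $T$ had rank one, then $\sigma$ would map $\sigma(e_1)$ to $\pm\sigma(e_1)$, which we have excluded. So $T$ is invertible and permutes the finite spanning set $\mathcal E$. Thus $T$ has finite order, and being a contraction it is an isometry. We replace $\phi$ by $T^{-1}\circ\phi$.
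\end{proof}

Let $\eta$, $w$ and $\ell=\ell(e)$ belong to this vector $e$. Let $\xi$ be the functional with $\xi(e)=1$ that vanishes at the midpoint of the chord at height $1$. Then $|\xi|\le\ell/2$ on the chords at heights $\pm1$. Put
$$
L_t=\{x:\eta(x)=t\},\qquad H(x)=\eta(\phi(x)),\qquad G(x)=\xi(\phi(x)-x).
$$
The functions $H$ and $G$ have period $e$, and by (\ref{coarse}) they are bounded on each line $L_t$. Clearly $|H(x)-H(y)|\le1$ when $x\sim y$.

For $|c|<1$ let $r_c$ be the endpoint of the chord at height $c$ at which $\xi$ is larger. The point $x+r_c$ is a neighbour of both $x$ and $x+w(c)e$. Hence
$$
u=\phi(x+r_c)-\phi(x)\qquad\text{and}\qquad u'=\phi(x+r_c)-\phi(x+w(c)e)
$$
are unit vectors, and
\begin{equation}\label{zig}
G(x+w(c)e)-G(x)=\xi(u-u')-w(c).
\end{equation}

\begin{step}\label{lines}
The function $H$ is constant on each line $L_t$, and its values on $L_t$ and $L_{t+1}$ differ by one.
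\end{step}

\begin{proof}
If $a\in A(e)$, then $\phi(x+a)-\phi(x)\in A(e)$, and so $H(x+a)-H(x)=\pm1$. The set $A(e)$ contains a nondegenerate segment at height $1$. Hence $H$ is constant modulo $2$ on each line $L_t$, and $H(y)-H(x)$ is an odd integer for $x\in L_t$, $y\in L_{t+1}$. Since $\ell>1$, some point of $y+\Z e$ is a neighbour of $x$. Therefore
\begin{equation}\label{one}
|H(y)-H(x)|=1,\qquad x\in L_t,\ y\in L_{t+1}.
\end{equation}

Suppose that $H$ is not constant on some line. By (\ref{one}), after composing $\phi$ with translations we may assume that $H$ takes exactly the values $1$ and $-1$ on $L_0$ and vanishes on $L_1$ and $L_{-1}$. Choose $p\in L_0$ with $H(p)=1$, and neighbours $z\in L_{1/2}$, $z'\in L_{-1/2}$ of $p$. Each of $z,z'$ also has a neighbour in $L_1\cup L_{-1}$, so $H(z),H(z')\in[0,1]$. By (\ref{one}) these two numbers are $0$ and $1$.

Thus on $L_{1/2}$ the values of $H$ are integers of a fixed parity. This parity is opposite to that on $L_0$ or to that on $L_1$. So for one of $t=0$ and $t=1/2$, and for all $x\in L_t$, the vectors $u,u'$ in (\ref{zig}) with $c=1/2$ satisfy $|\eta(u)|=|\eta(u')|=1$. Consequently
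$$
G(x+w(1/2)e)-G(x)\le\ell-w(1/2)<0,\qquad x\in L_t.
$$
This contradicts the boundedness of $G$ on $L_t$.
\end{proof}

\begin{step}
The map $\phi$ is an affine isometry.
\end{step}

\begin{proof}
Let $h(t)$ be the value of $H$ on $L_t$. For $0<c<1$ and $x\in L_t$, both $u$ and $u'$ lie on the chord at height $h(t+c)-h(t)$. So (\ref{zig}) gives
\begin{equation}\label{zag}
G(x+w(c)e)-G(x)\le w\big(h(t+c)-h(t)\big)-w(c),\qquad x\in L_t.
\end{equation}
As $G$ is bounded on $L_t$, the right-hand side is nonnegative. By Lemma \ref{geom}(a) this implies $|h(t+c)-h(t)|<1$. It also implies $|h(t+c)-h(t)|\le c$ whenever $w(c)<2$, and hence for all $c$ close to $1$.

The first of these inequalities, together with Step \ref{lines}, shows that $h(t+c)$ lies strictly between $h(t)$ and $h(t+1)$. In the same way $h(t+1)$ lies strictly between $h(t+c)$ and $h(t+c+1)$. So the sign $\varepsilon=h(t+1)-h(t)$ does not depend on $t$. The second inequality gives, for all $t$ and all small $c>0$,
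$$
\varepsilon\big(h(t+c)-h(t)\big)=1-\varepsilon\big(h(t+1)-h(t+c)\big)\ge c.
$$
Thus $\varepsilon h(t)-t$ is nondecreasing and periodic, that is, $h(t)=h(0)+\varepsilon t$.

Now the right-hand side of (\ref{zag}) is zero. The function $w$ takes every value in $(\ell,2)$, and $G$ has period $e$. Hence $G(x-se)\le G(x)$ for $0<s<2-\ell$. So $G$ is monotone and periodic along each line $L_t$, and is therefore constant there. We have shown that $\phi(x+se)=\phi(x)+se$ for all $x\in X$ and $s\in\R$.

It follows that $u-u'=w(c)e$. Since $u$ and $u'$ lie on the chord at height $\varepsilon c$, we obtain
$$
\phi(x+r_c)-\phi(x)=r_{\varepsilon c},\qquad x\in X,\ 0<c<1.
$$
The vectors $y$ for which $\phi(x+y)-\phi(x)$ is independent of $x$ form a group. This group contains $\R e$ and all $r_c$ with $0<c<1$, so it is the whole plane. Hence $\phi-\phi(0)$ is additive. By (\ref{coarse}) it is bounded on the unit ball, and so it is linear. Finally, a linear map that takes $S_X$ into $S_X$ is an isometry.
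\end{proof}

This completes the proof of Theorem \ref{plane}.

\end{document}
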